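\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setenumerate{leftmargin=*,label=\textup{(\roman*)}}
\setitemize{leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\ZZ_{\ge0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\nr}{\mathfrak{u}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\MM}{\mathsf{A}_2(\uu,\vv)}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cj}{\mathrm{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
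\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the classification of weight modules for admissible-level $\mathfrak{sl}_3$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary derivation of the classification of the irreducible positive-energy weight modules, with finite-dimensional weight spaces, of $\mathsf{L}_{\kk}(\slt)$ at every admissible level $\kk$. Like the earlier proofs, it starts from Zhu's correspondence and Arakawa's list of highest-weight modules. Unlike them, it quotes no classification of weight modules for $\slt$. The twists and degenerations of the relaxed and semirelaxed families are then obtained as consequences.
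\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

At a nonintegral admissible level, a simple affine vertex operator algebra has finitely many irreducible highest-weight modules \cite{Ara}, but continuous families of other irreducible weight modules. These families are needed in the study of modularity and fusion. For $\slt$, the positive-energy ones with finite-dimensional weight spaces have been classified in two ways.

The original classification is due to Arakawa, Futorny and Ramirez \cite{AFR}. It combines Duflo's theorem on primitive ideals with the classification of all irreducible Gelfand--Tsetlin $\slt$-modules \cite{FGR}. Kawasetsu, Ridout and Wood then organised the answer into highest-weight, semirelaxed and relaxed families \cite[Thm.~4.5]{KRW}. Their proof runs the algorithm of \cite{KR}, which rests on Fernando's parabolic induction theorem \cite{Fer} and Mathieu's theory of coherent families \cite{Mat}. It also quotes Mathieu's determination of the bounded highest-weight modules, of when two of these lie in the same family, and of the reducible members of a family.

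Later work builds on these results. For levels with denominator $2$, the modules are reconstructed in \cite{FRR} by inverse quantum hamiltonian reduction, with completeness deduced from \cite{KRW}. The recent classification of irreducible weight $\slt$-modules with arbitrary multiplicities \cite{GHN} refers to \cite{FGR} for those with finite multiplicities.

\subsection{Results and method}

We prove \cite[Thm.~4.5]{KRW} in full (Theorem~\ref{thm:class}) without any of the machinery just listed. The two inputs from vertex algebra theory are Zhu's correspondence and Arakawa's highest-weight theorem, both of which the earlier proofs also assume. From Lie theory, we use only the Poincar\'e--Birkhoff--Witt (PBW) theorem, Harish-Chandra's theorem on central characters and the weight modules of $\mathfrak{sl}_2$.

Three observations make the proof short.
\begin{itemize}
\item If one root vector has a kernel, then some vector is killed by the nilradical of a maximal parabolic (Lemma~\ref{lem:kernel}). This replaces Fernando's theorem.
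\item If no root vector has a kernel, then conjugating by a complex power of one root vector creates a kernel, so the same lemma applies. A second conjugation then yields a highest-weight vector, with either of two highest weights $\lambda$ and $\ww_1\cdot\lambda$. Admissibility forces one of these to generate an irreducible parabolic Verma module. This replaces the classification of bounded modules and coherent families.
\item On the localisations of that parabolic Verma module, the root vectors are triangular matrices. The reducible members of the family are read off from the diagonals.
\end{itemize}

The tools are not new. Conjugation by complex powers, and the idea of using it to reach a highest-weight module, are Mathieu's \cite{Mat}. The modules of Section~\ref{sec:dense} are Fourier transforms of well-known tensor modules, see \cite{She,Mat} and \cite[Sec.~2]{GS}. Lemma~\ref{lem:ideal} combines the generalised Harish-Chandra projection \cite{DOF} with a polynomiality argument of the kind used in \cite{KR}. The irreducible $\slt$-modules with finite multiplicities were moreover classified in \cite{BFL}. Our contribution is the short route through these tools.

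We also recover the twists and degenerations of the relaxed and semirelaxed families, found in \cite[Props.~4.6, 4.7, 4.9 and 4.10]{KRW}. The results of that paper on spectral flow and on modularity at $\kk=-\frac32$ are separate from the classification and are not treated here.

\subsection{Outline}

Section~\ref{sec:lie} concerns $\slt$ alone and does not involve the level. In Section~\ref{sec:minmod}, we state the two inputs, classify the semirelaxed and relaxed modules, and assemble the theorem. The closing Section~\ref{sec:deg}, on twists and degenerations, is not needed for its proof.

\section{The Lie algebra $\slt$ and its weight modules} \label{sec:lie}

Throughout, the weight spaces of a weight module are required to be finite-dimensional.

\subsection{Conventions}

Let $E_{ij}$ be the elementary matrices. Put $e^1=E_{12}$, $e^2=E_{23}$ and $e^3=E_{13}$, with roots $\alpha_1$, $\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$. Let $f^i$ be the transpose of $e^i$ and $h^i=[e^i,f^i]$. We write $\hh$ for the Cartan subalgebra, $\lambda_i=\lambda(h^i)$ for the Dynkin labels of $\lambda\in\hh^*$, $\QQ$ for the root lattice, $\UU$ for the enveloping algebra and $\UU^{\hh}$ for its weight-zero subalgebra.

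The Weyl group $\WW$ is generated by the reflections $\ww_1$ and $\ww_2$, and $\ww\cdot\lambda=\ww(\lambda+\rho)-\rho$ is its shifted action. The Dynkin diagram symmetry is $\dd$, and $\cj=\dd\ww_1\ww_2\ww_1$ acts on $\hh^*$ as $-1$. Each of these lifts to an automorphism $\omega$ of $\slt$, and $\omega(\cM)$ denotes the corresponding twist of a module $\cM$. The irreducible module of highest weight $\lambda$ is $\cL_\lambda$ and its central character is $\chi_\lambda$. Harish-Chandra's theorem says that $\chi_\kappa=\chi_\lambda$ if and only if $\kappa\in\WW\cdot\lambda$ \cite[Sec.~1.10]{Hum}.

We use the parabolic subalgebra $\lv\oplus\nr$, where
\[
\lv=\hh\oplus\spn\{e^1,f^1\},\qquad \nr=\spn\{e^2,e^3\}.
\]
The element $\Omega=4f^1e^1+(h^1+1)^2$ is central in $\UU(\lv)$, and $\UU(\lv)^{\hh}=\CC[h^1,h^2,\Omega]$. Say that a nonzero weight vector has \emph{type $\lambda$} if its weight lies in $\lambda+\CC\alpha_1$ and $\Omega$ acts on it as $(\lambda_1+1)^2$. Every joint eigenvector of $\hh$ and $\Omega$ has a type, unique up to $\lambda\mapsto\ww_1\cdot\lambda$. For a vector $v$ of type $\lambda$ and weight $\nu$, we have
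\begin{equation} \label{eq:fe}
f^1e^1v=0\quad\iff\quad\nu\in\{\lambda,\ww_1\cdot\lambda\}.
\end{equation}

The weight vectors of an irreducible weight $\lv$-module all have the same type. By $\mathfrak{sl}_2$ theory \cite[Ch.~3]{Maz}, such a module is highest-weight, lowest-weight or \emph{dense}, the last meaning that its weights fill a coset $[\mu]=\mu+\ZZ\alpha_1$. For $\mu\in\lambda+\CC\alpha_1$, an irreducible dense module $\cD^\lambda_{[\mu]}$ of type $\lambda$ with these weights exists if and only if $[\mu]\ne[\lambda],[\ww_1\cdot\lambda]$, and it is then unique.

\subsection{Parabolically induced modules}

\begin{lemma} \label{lem:kernel}
Let $\{i,j,k\}=\{1,2,3\}$. If $E_{ij}$ is not injective on a weight module $\cM$, then some nonzero weight vector is killed by $E_{ij}$ and by one of $E_{ik}$ and $E_{kj}$.
\end{lemma}
\begin{proof}
Put $e=E_{ij}$ and $f=E_{ji}$, and let $\alpha$ be the root of $e$. Take a nonzero $v\in\ker e$ of weight $\mu$ and put $\eta=\mu([e,f])$. Both $E_{ik}$ and $E_{kj}$ commute with $e$. If the claim fails, then each $v_r=(E_{ik}E_{kj})^rv$ is therefore a nonzero vector in $\ker e$ of weight $\mu+r\alpha$. The vectors $f^rv_r$ all have weight $\mu$, and
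\[
e^{r+1}f^rv_r=0,\qquad e^rf^rv_r=r!\,(\eta+r+1)(\eta+r+2)\cdots(\eta+2r)\,v_r.
\]
The last expression is nonzero for large $r$. Vectors killed by different minimal powers of $e$ are linearly independent, so $\dim\cM_\mu=\infty$. This is a contradiction.
\end{proof}

Let $\cD$ be an irreducible weight $\lv$-module, with $\nr$ acting as zero. A proper submodule of the induced $\slt$-module meets no weight space of $\cD$, so there is a unique irreducible quotient $\cL(\cD)$.

Conversely, let $\cM$ be an irreducible weight module whose space $\cM^{\nr}$ of $\nr$-invariants is nonzero. Any weight vector $v\in\cM^{\nr}$, of weight $\nu$ say, generates $\cM$. By PBW, the weights of $\cM$ lie in $\nu+\ZZ\alpha_1-\NN\alpha_2$, and those in the top layer $\nu+\ZZ\alpha_1$ contribute exactly $\UU(\lv)v$. As $v$ was arbitrary, this top layer equals $\cM^{\nr}$ and is irreducible over $\lv$. Thus
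\begin{equation} \label{eq:induced}
\cM\cong\cL(\cM^{\nr})\qquad\text{and}\qquad\cL(\cD)^{\nr}\cong\cD.
\end{equation}
We define $\cS^\lambda_{[\mu]}=\cL(\cD^\lambda_{[\mu]})$.

\begin{lemma} \label{lem:ideal}
Let $\mathsf{J}$ be a two-sided ideal of $\UU$. If $\mathsf{J}$ kills $\cL(\cD)$ for one infinite-dimensional $\cD$ of type $\lambda$, then it kills $\cL(\cD)$ for every $\cD$ of type $\lambda$.
\end{lemma}
\begin{proof}
By PBW, $\UU^{\hh}\subset\UU(\lv)^{\hh}+\UU\nr$. Hence $a\in\UU^{\hh}$ acts on a $\nr$-invariant vector $v$ of type $\lambda$ and weight $\nu$ as a scalar $p_a(\nu)$, where $p_a$ is a polynomial on the line $\lambda+\CC\alpha_1$ that does not depend on the module. For $v\in\cD$, the submodule $\mathsf{J}\cL(\cD)=\mathsf{J}v$ is either zero or everything, and its weight-$\nu$ subspace is $(\mathsf{J}\cap\UU^{\hh})v$. It is therefore zero if and only if $p_a(\nu)=0$ for all $a\in\mathsf{J}\cap\UU^{\hh}$. An infinite-dimensional $\cD$ has infinitely many weights, so the hypothesis makes these $p_a$ vanish identically.
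\end{proof}

Note that $\cL_\lambda$ and $\cL_{\ww_1\cdot\lambda}$ both have the form $\cL(\cD)$ with $\cD$ of type $\lambda$.

\subsection{Conjugation by complex powers} \label{sec:shift}

Let $\UU'$ be obtained from $\UU$ by adjoining inverses of the commuting elements
\[
x_2=E_{21}=f^1\qquad\text{and}\qquad x_3=E_{31}=f^3.
\]
A $\UU'$-module is the same as a $\UU$-module on which $x_2$ and $x_3$ are bijective. We abbreviate $x_2^{s_2}x_3^{s_3}$ to $x^s$. Each $\ad x_i$ is locally nilpotent on $\UU'$ and $x_i^{-1}ax_i=(1-x_i^{-1}\ad x_i)(a)$. For $s\in\ZZ^2$, the binomial theorem thus shows that $x^{-s}ax^s$ equals the finite sum
\begin{equation} \label{eq:theta}
\theta_s(a)=\sum_{k\in\NN^2}\binom{s_2}{k_2}\binom{s_3}{k_3}\,x^{-k}(-\ad x_2)^{k_2}(-\ad x_3)^{k_3}(a).
\end{equation}
In particular, every element of $\UU'$ has the form $x^{-k}a$ with $a\in\UU$.

Following \cite[Sec.~4]{Mat}, use \eqref{eq:theta} to define $\theta_s$ for all $s\in\CC^2$. The identities $\theta_s(ab)=\theta_s(a)\theta_s(b)$ and $\theta_s\theta_t=\theta_{s+t}$ are polynomial in the parameters and hold for integers, so they hold in general. The $\theta_s$ are thus automorphisms of $\UU'$. The \emph{shift} $\cM^s$ of a $\UU'$-module $\cM$ is the same vector space with $a$ acting as $\theta_s(a)$. Shifting preserves irreducibility over $\UU'$. By \eqref{eq:theta}, it translates all weights by $-s_2\alpha_1-s_3\alpha_3$, and any two-sided ideal of $\UU$ that kills $\cM$ also kills $\cM^s$.

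\subsection{Dense modules} \label{sec:dense}

We shall write weights as triples, in which $\WW$ permutes the entries, $\QQ$ consists of the integer triples with sum zero and $\rho=(2,1,0)$. Then
\begin{equation} \label{eq:triple}
\lambda=(\gamma,\lambda_2,0)\quad\text{and}\quad\lambda+\rho=(\gamma+2,\lambda_2+1,0),\qquad\text{where }\gamma=\lambda_1+\lambda_2.
\end{equation}

\begin{lemma} \label{lem:verma}
Suppose that $\lambda_1,\lambda_1+\lambda_2\notin\ZZ$. If $\lambda_2\notin\NN$, then the Verma module of highest weight $\lambda$ is irreducible. If $\lambda_2\in\NN$, then its only nonzero proper quotient is $\cL_\lambda$, and this is the parabolic Verma module for the simple root $\alpha_2$.
\end{lemma}
\begin{proof}
The weight of a singular vector lies in $(\WW\cdot\lambda)\cap(\lambda+\QQ)$. The first entry of $\lambda+\rho$ is not congruent modulo $\ZZ$ to either of the others, so this weight is $\lambda$ or $\ww_2\cdot\lambda=\lambda-(\lambda_2+1)\alpha_2$. The second gives a further weight of the Verma module only if $\lambda_2\in\NN$. In that case, its weight space is spanned by $(f^2)^{\lambda_2+1}v_\lambda$, so every nonzero proper submodule contains this vector. Dividing by the submodule it generates gives the parabolic Verma module. This does not have the weight $\ww_2\cdot\lambda$, hence is irreducible.
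\end{proof}

For the rest of this section, let $\lambda_1\notin\ZZ$ and $\lambda_2=n\in\NN$. Extend the action on $\cL_\lambda$ to $\mathfrak{gl}_3$ using the highest weight $(\gamma,n,0)$, and write each $\mu\in\hh^*$ as the triple $(m_1,m_2,m_3)$ with sum $\gamma+n$. By Lemma~\ref{lem:verma},
\[
\cL_\lambda=\CC[x_2,x_3]\otimes V,
\]
where $V$ is the irreducible module of highest weight $(n,0)$ for the copy of $\mathfrak{gl}_2$ with indices $2$ and $3$. Let $t_{ij}$ denote the action of $E_{ij}$ on $V$, and let $v_r$, $0\le r\le n$, be a basis of $V$ with weights $(n-r,r)$. With $\partial_i=\partial/\partial x_i$ and $D=x_2\partial_2+x_3\partial_3$, the action on $\cL_\lambda$ is
\begin{equation} \label{eq:ops}
E_{i1}=x_i,\quad E_{ij}=x_i\partial_j+t_{ij},\quad E_{11}=\gamma-D,\quad E_{1j}=(\gamma-D)\partial_j-t_{2j}\partial_2-t_{3j}\partial_3\qquad(i,j\in\{2,3\}).
\end{equation}
Indeed, these operators act correctly on $1\otimes V$ and have the correct commutators with $x_2$ and $x_3$.

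A differential operator is determined by its action on polynomials. So \eqref{eq:ops} also makes
\[
\cF^\lambda_{[\mu]}=x_2^{m_2}x_3^{m_3}\,\CC[x_2^{\pm1},x_3^{\pm1}]\otimes V,\qquad[\mu]\in\hh^*/\QQ,
\]
into a $\UU'$-module, and this module is killed by the annihilator of $\cL_\lambda$. Its weights fill $\mu+\QQ$, and the weight space of $\mu$ has the basis
\begin{equation} \label{eq:basis}
z_r=x_2^{m_2-n+r}x_3^{m_3-r}\otimes v_r,\qquad 0\le r\le n.
\end{equation}
Let $\sing(\lambda)$ be the set of $[\mu]$ for which some $m_i$ is an integer. Since $\lambda=(\gamma,n,0)$ and $\ww_1\cdot\lambda=(n-1,\gamma+1,0)$, the cases $i=3,1,2$ give, in that order,
\begin{equation} \label{eq:sing}
\sing(\lambda)=[\lambda+\CC\alpha_1]\cup[\ww_1\cdot\lambda+\CC\alpha_2]\cup[\lambda+\CC\alpha_3].
\end{equation}

\begin{proposition} \label{prop:F}
\leavevmode
\begin{enumerate}
\item The $\cF^\lambda_{[\mu]}$ are the shifts of $\cF^\lambda_{[\lambda]}\cong\UU'\otimes_{\UU}\cL_\lambda$, and they are irreducible over $\UU'$.
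\item Every root vector is injective on $\cF^\lambda_{[\mu]}$ if and only if $[\mu]\notin\sing(\lambda)$. In this case, $\cF^\lambda_{[\mu]}$ is irreducible over $\UU$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Every element of $\UU'\otimes_{\UU}\cL_\lambda$ has the form $x^{-k}\otimes v$, so the natural map to $\cF^\lambda_{[\lambda]}$ is bijective. A nonzero $\UU'$-submodule meets $\cL_\lambda$, hence contains it, hence is everything. For $a\in\UU$, the differential operator $x^{-s}ax^s$ is polynomial in $s\in\CC^2$, so it equals $\theta_s(a)$. Multiplication by $x^s$ thus identifies $(\cF^\lambda_{[\lambda]})^s$ with $\cF^\lambda_{[\lambda-s_2\alpha_1-s_3\alpha_3]}$.

(ii) In the bases \eqref{eq:basis}, each root vector maps the weight space of $\mu$ to its target by a triangular matrix. By \eqref{eq:ops}, the $r$-th diagonal entries are as follows:
\[
\begin{array}{c|c|c|c|c}
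E_{21},\ E_{31}&E_{23}&E_{32}&E_{12}&E_{13}\\ \hline
1&m_3-r&m_2-n+r&(m_2-n+r)(m_1+1-n+r)&(m_3-r)(m_1+1-r)
\end{array}
\]
One of these vanishes somewhere on $\mu+\QQ$ if and only if some $m_i$ is an integer. If none does, then the multiplicities of any $\UU$-submodule are constant, so $x_2$ and $x_3$ are bijective on it. It is then a $\UU'$-submodule and (i) applies.
\end{proof}

For $[\mu]\notin\sing(\lambda)$, we write $\cR^\lambda_{[\mu]}=\cF^\lambda_{[\mu]}$. This agrees with the notation of \cite{KRW}. The matrices of $\UU^{\hh}$ in the bases \eqref{eq:basis} are polynomial in $\mu$, so $\bigoplus_{[\mu]}\cF^\lambda_{[\mu]}$ is an irreducible coherent family containing $\cL_\lambda$, and the symbol $\cR^\lambda_{[\mu]}$ is defined there as a summand of the semisimplification of such a family.

\section{Admissible-level minimal models} \label{sec:minmod}

Fix an admissible level $\kk=-3+\uu/\vv$, where $\uu\ge3$ and $\vv\ge1$ are coprime integers. The minimal model $\MM=\mathsf{L}_{\kk}(\slt)$ is the simple affine vertex operator algebra at this level. For an irreducible $\slt$-module $\cM$, let $\widehat{\cM}$ be the irreducible level-$\kk$ positive-energy $\widehat{\mathfrak{sl}}_3$-module with top space $\cM$. Each $L_0$-eigenspace of $\widehat{\cM}$ is a quotient of the tensor product of $\cM$ with a finite-dimensional module. Hence $\widehat{\cM}$ is a weight module, with finite-dimensional joint eigenspaces for $\hh$ and $L_0$, if and only if $\cM$ is a weight module.

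\subsection{Irreducible highest-weight modules}

Let $A^{\circ}$ be the set of $\lambda\in\hh^*$ with
\begin{equation} \label{eq:adm}
\lambda_i=a_i-\frac{\uu}{\vv}\,b_i\quad(i=1,2),\qquad a_i,b_i\in\NN,\quad a_1+a_2\le\uu-3,\quad b_1+b_2\le\vv-1.
\end{equation}
Let $B\subset A^{\circ}$ be defined by $b_1\ne0$ and $C\subset B$ by $b_2=0$. Put $A=A^{\circ}\cup\ww_1\cdot B$. Then $A$ consists of the finite parts of the admissible weights of \cite{KW}, and $A$, $B$ and $C$ correspond to the sets $A_{\uu,\vv}$, $B^1_{\uu,\vv}$ and $C^2_{\uu,\vv}$ of \cite{KRW}. Our two inputs are the following.

\begin{theorem} \label{thm:input}
There is a two-sided ideal $\II$ of $\UU$ with the following properties.
\begin{enumerate}
\item \textup{(Zhu \cite{Zhu}, Frenkel--Zhu \cite{FZ})} The map $\cM\mapsto\widehat{\cM}$ is a bijection, on isomorphism classes, from the irreducible $\slt$-modules killed by $\II$ to the irreducible positive-energy $\MM$-modules.
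\item \textup{(Arakawa \cite[Main Thm.]{Ara})} $\II$ kills $\cL_\lambda$ if and only if $\lambda\in A$.
\end{enumerate}
\end{theorem}

Automorphisms of $\slt$ lift to $\MM$. They therefore preserve $\II$, and twisting commutes with $\cM\mapsto\widehat{\cM}$.

\begin{lemma} \label{lem:adm}
\leavevmode
\begin{enumerate}
\item If $\lambda\in B$, then $\lambda_1,\lambda_1+\lambda_2\notin\ZZ$. Moreover, $\lambda_2\in\ZZ$ if and only if $\lambda\in C$, and then $\lambda_2\ge0$.
\item If $\lambda$ and $\ww_1\cdot\lambda$ both belong to $A$, then exactly one of them belongs to $B$.
\item If $\lambda\in C$, then $B\cap\WW\cdot\lambda=\{\lambda\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:adm}, as $\uu$ and $\vv$ are coprime.

For (ii), the first Dynkin label is nonintegral on $B\cup\ww_1\cdot B$ and lies in $\NN$ on the rest of $A$. The first labels of $\lambda$ and $\ww_1\cdot\lambda$ sum to $-2$, so both are nonintegral and one of the two weights is in $B$. Suppose that both are, with parameters $b_i$ and $b_i'$. Comparing labels modulo $\ZZ$ gives $b_1'=\vv-b_1$ and $b_2'=b_1+b_2$, which contradicts $b_1'+b_2'\le\vv-1$.

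For (iii), let $\kappa\in B\cap\WW\cdot\lambda$. By (i), the first entry of $\kappa+\rho$ is not congruent to the others, so \eqref{eq:triple} gives $\kappa=\lambda$ or $\kappa=\ww_2\cdot\lambda$. The second label of $\ww_2\cdot\lambda$ is a negative integer, which (i) excludes.
\end{proof}

\subsection{Irreducible semirelaxed modules}

\begin{proposition} \label{prop:semi}
Let $\cD$ be an infinite-dimensional irreducible weight $\lv$-module. Then $\II$ kills $\cL(\cD)$ if and only if $\cD$ has type $\lambda$ for some $\lambda\in B$. This $\lambda$ is unique.
\end{proposition}
\begin{proof}
If $\lambda\in B$, then $\II$ kills $\cL_\lambda$, and $\cL_\lambda^{\nr}$ is infinite-dimensional because $\lambda_1\notin\ZZ$. By Lemma~\ref{lem:ideal}, $\II$ kills $\cL(\cD)$ for every $\cD$ of type $\lambda$. Conversely, let $\II$ kill $\cL(\cD)$, with $\cD$ of type $\lambda$. By the same lemma, $\II$ kills $\cL_\lambda$ and $\cL_{\ww_1\cdot\lambda}$. Both highest weights thus lie in $A$, and exactly one lies in $B$ by Lemma~\ref{lem:adm}(ii).
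\end{proof}

\subsection{Irreducible relaxed modules}

\begin{proposition} \label{prop:rel}
The irreducible weight modules that are killed by $\II$, and on which every root vector is injective, are the $\cR^\lambda_{[\mu]}$ with $\lambda\in C$ and $[\mu]\notin\sing(\lambda)$. These are mutually inequivalent.
\end{proposition}
\begin{proof}
The listed modules have these properties, by Proposition~\ref{prop:F} and because $\II$ kills $\cL_\lambda$. Their weights determine $[\mu]$, and their central character $\chi_\lambda$ determines $\lambda$ by Lemma~\ref{lem:adm}(iii).

Now let $\cM$ be any module with these properties. Its multiplicities are constant, so the root vectors are bijective. Every shift of $\cM$ is therefore an irreducible $\UU'$-module that has bounded multiplicities and is killed by $\II$.

\emph{Shifting along $x_3$.} Since $[e^2,x_3]=x_2$, we have
\[
\theta_{(0,t)}(e^2)=e^2+t\,x_3^{-1}x_2.
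\]
The element $x_2^{-1}x_3e^2$ has weight zero. Choose $t$ so that $-t$ is one of its eigenvalues on a weight space of $\cM$. Then $e^2=E_{23}$ is not injective on $\cM^{(0,t)}$. By Lemma~\ref{lem:kernel}, some nonzero weight vector is killed by $E_{23}$ and by one of $E_{21}$ and $E_{13}$. As $E_{21}=x_2$ is invertible, this vector is $\nr$-invariant. The $\nr$-invariants of $\cM^{(0,t)}$ thus form a nonzero weight $\lv$-module, so they include a vector $v$ of some type $\lambda$ and some weight $\nu$.

\emph{Shifting along $x_2$.} The automorphism $\theta_{(s,0)}$ fixes $\Omega$ and $e^2$, and sends $e^3$ to $e^3-s\,x_2^{-1}e^2$. In $\cM^{(s,t)}$, the vector $v$ is therefore still $\nr$-invariant and of type $\lambda$, but its weight is $\nu-s\alpha_1$. We may choose $s$ to make this weight either $\lambda$ or $\ww_1\cdot\lambda$. For both choices, \eqref{eq:fe} and the invertibility of $f^1=x_2$ give $e^1v=0$, so $v$ is a highest-weight vector. It follows that $\II$ kills $\cL_\lambda$ and $\cL_{\ww_1\cdot\lambda}$. By Lemma~\ref{lem:adm}(ii), we may assume that $\lambda\in B$. Fix the $s$ for which $v$ has weight $\lambda$.

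\emph{Identifying $\cM$.} The submodule $\UU v\subset\cM^{(s,t)}$ has bounded multiplicities, so it is a proper quotient of the Verma module. Lemmas~\ref{lem:verma} and~\ref{lem:adm}(i) then give $\lambda\in C$ and $\UU v\cong\cL_\lambda$. The inclusion of this submodule extends to a nonzero $\UU'$-homomorphism
\[
\cF^\lambda_{[\lambda]}\cong\UU'\otimes_{\UU}\cL_\lambda\longrightarrow\cM^{(s,t)}.
\]
Both sides are irreducible over $\UU'$, so it is an isomorphism. Shifting back gives $\cM\cong\cF^\lambda_{[\mu]}$ for some $[\mu]$, and $[\mu]\notin\sing(\lambda)$ by Proposition~\ref{prop:F}(ii).
\end{proof}

\subsection{The classification}

\begin{theorem}[{\cite{AFR}, \cite[Thm.~4.5]{KRW}}] \label{thm:class}
Let $\kk$ be admissible. The following are mutually inequivalent irreducible positive-energy weight $\MM$-modules with finite-dimensional weight spaces, and every such module is isomorphic to a $\WW$-twist of one of them:
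\begin{itemize}
\item $\widehat{\cL}_\lambda$, for $\lambda\in A$;
\item $\widehat{\cS}^\lambda_{[\mu]}$, for $\lambda\in B$ and $[\mu]\in(\lambda+\CC\alpha_1)/\ZZ\alpha_1$ with $[\mu]\ne[\lambda],[\ww_1\cdot\lambda]$;
\item $\dd(\widehat{\cS}^\lambda_{[\mu]})$, for the same $\lambda$ and $[\mu]$;
\item $\widehat{\cR}^\lambda_{[\mu]}$, for $\lambda\in C$ and $[\mu]\in(\hh^*/\QQ)\setminus\sing(\lambda)$, with $\sing(\lambda)$ as in \eqref{eq:sing}.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:input}(i), we may work with the top spaces. Those listed are irreducible and killed by $\II$, by Theorem~\ref{thm:input}(ii) and Propositions~\ref{prop:semi} and~\ref{prop:rel}. The four classes are disjoint: their sets of weights contain, respectively, no coset of $\ZZ\alpha_1$ or $\ZZ\alpha_2$, cosets of $\ZZ\alpha_1$ only, cosets of $\ZZ\alpha_2$ only, and cosets of both. Within each class, the module determines its labels. This is clear for the first class and follows from \eqref{eq:induced} and the two propositions for the others.

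Let $\cM$ be an irreducible weight module killed by $\II$. If every root vector is injective, then Proposition~\ref{prop:rel} applies. If not, then Lemma~\ref{lem:kernel} gives a vector killed by the two root vectors in some row or column. Now $\nr$ is spanned by those in the third column, $\dd(\nr)$ is spanned by those in the first row, and $\WW$ permutes the columns and the rows transitively. By \eqref{eq:induced}, $\cM$ is thus a $\WW$-twist of $\cL(\cD)$ or of $\dd(\cL(\cD))$, for some $\cD$.

If $\cD$ is dense, then $\cL(\cD)$ is one of the listed $\cS^\lambda_{[\mu]}$, by Proposition~\ref{prop:semi}. Otherwise, $\cD$ is highest- or lowest-weight, so $\cL(\cD)$ is a highest-weight module or the $\ww_1$-twist of one. Since $\dd$ normalises $\WW$ and preserves the Borel subalgebra, $\cM$ is then a $\WW$-twist of some $\cL_\lambda$. Finally, $\lambda\in A$ by Theorem~\ref{thm:input}(ii).
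\end{proof}

\subsection{Twists and degenerations} \label{sec:deg}

As in \cite{KRW}, the families extend to the excluded parameters as semisimple modules. We work with top spaces, and the affine statements follow by putting a hat on each summand.

For $\lambda\in B$ and $\mu\in\lambda+\CC\alpha_1$, let $\cS^\lambda_{[\mu]}$ be the direct sum of the $\cL(\cD)$, over the irreducible $\cD$ of type $\lambda$ with weights in $\mu+\ZZ\alpha_1$. For $[\mu]=[\lambda]$, there are two such $\cD$, one of highest weight $\lambda$ and one of lowest weight $\lambda+\alpha_1$. The case $[\mu]=[\ww_1\cdot\lambda]$ is symmetric, so
\[
\cS^\lambda_{[\lambda]}\cong\cL_\lambda\oplus\ww_1(\cL_{\ww_1\cdot\lambda})\qquad\text{and}\qquad\cS^\lambda_{[\ww_1\cdot\lambda]}\cong\cL_{\ww_1\cdot\lambda}\oplus\ww_1(\cL_\lambda).
\]

For $\lambda\in C$ and any $[\mu]$, let $\cR^\lambda_{[\mu]}$ be the direct sum of the composition factors of $\cF^\lambda_{[\mu]}$. Put $n=\lambda_2$ and let $\lambda'=\cj\ww_2\cdot\lambda$, which has Dynkin labels $(-\lambda_1-n-3,\,n)$. Then $\lambda'\in C$ by \eqref{eq:adm}, and $\chi_{\lambda'}=\chi_{\dd(\lambda)}$.

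\begin{proposition} \label{prop:twists}
For all values of the parameters and all $\ww\in\WW$,
\[
\ww_1(\cS^\lambda_{[\mu]})\cong\cS^\lambda_{[\ww_1(\mu)]},\qquad\ww(\cR^\lambda_{[\mu]})\cong\cR^\lambda_{[\ww(\mu)]}\qquad\text{and}\qquad\dd(\cR^\lambda_{[\mu]})\cong\cR^{\lambda'}_{[\dd(\mu)]}.
\]
\end{proposition}
\begin{proof}
The first isomorphism holds because $\ww_1$ preserves $\lv$, $\nr$ and types. For $[\mu]\notin\sing(\lambda)$, the other two follow from Proposition~\ref{prop:rel} on comparing weights and central characters. The traces of $\UU^{\hh}$ on the weight spaces are polynomial in the weight, so they agree on the two sides for every $[\mu]$. These traces determine a semisimple weight module \cite[Lem.~2.3]{Mat}.
\end{proof}

\begin{proposition} \label{prop:deg}
For $\lambda\in C$ and $\mu\in\lambda+\CC\alpha_1$,
\[
\cR^\lambda_{[\mu]}\cong\cS^\lambda_{[\mu]}\oplus\cj\bigl(\cS^{\lambda'}_{[-\mu+(n-1)\alpha_2]}\bigr).
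\]
\end{proposition}
\begin{proof}
Here $m_3=0$. Let $\cG$ be the submodule of $\cF^\lambda_{[\mu]}$ with no negative powers of $x_3$. By \eqref{eq:basis}, its weights lie in $\mu+\ZZ\alpha_1-\NN\alpha_2$, and those in $\mu+\ZZ\alpha_1$ have multiplicity $1$. It is killed by $\II$ and has central character $\chi_\lambda$. The module $\cj(\cF^\lambda_{[\mu]}/\cG)$ has the same properties, with $\lambda'$ and $-\mu+(n-1)\alpha_2\in\lambda'+\CC\alpha_1$ in place of $\lambda$ and $\mu$. It is therefore enough to deduce from these properties that the composition factors of $\cG$ are the summands of $\cS^\lambda_{[\mu]}$.

An irreducible subquotient $\cN$ of $\cG$ has a top layer, so $\cN\cong\cL(\cD)$ for some $\cD$. If $\cD$ were finite-dimensional, its highest weight $\kappa\in\WW\cdot\lambda$ would have $\kappa_1\in\ZZ$. By \eqref{eq:triple}, the third entry of $\kappa$ would then be $\gamma+2\notin\ZZ$, which is false for every weight of $\cG$. So $\cD$ is infinite-dimensional and has type $\kappa\in B$, by Proposition~\ref{prop:semi}. Lemma~\ref{lem:ideal}, applied to the annihilator of $\cL_\kappa$, shows that $\cN$ has central character $\chi_\kappa$. Hence $\kappa=\lambda$ by Lemma~\ref{lem:adm}(iii), and $\cN$ is a summand of $\cS^\lambda_{[\mu]}$. The top layers of these summands partition $\mu+\ZZ\alpha_1$, so each summand occurs exactly once.
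\end{proof}

The other two curves in \eqref{eq:sing} reduce to this one. By Proposition~\ref{prop:twists}, $\cR^\lambda_{[\mu]}$ is isomorphic to both $\ww_2(\cR^\lambda_{[\ww_2(\mu)]})$ and $\ww_1\ww_2(\cR^\lambda_{[\ww_2\ww_1(\mu)]})$. Proposition~\ref{prop:deg} decomposes the first when $m_2\in\ZZ$ and the second when $m_1\in\ZZ$.

\end{document}
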